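\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\vv}[1]{\mathbf{#1}}

\begin{document}

\title{Sums of units as coefficients of Mahler functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sum a_nz^n$ be a $k$-Mahler function over a field of characteristic zero. Suppose that each $a_n$ is a sum of boundedly many elements of a finitely generated multiplicative group. We prove that $(a_n)$ is $k$-regular modulo linear recurrence sequences. This is the analogue for Mahler functions of the theorems of P\'olya and B\'ezivin. We deduce that the nonzero coefficients of a Mahler function lie in a finitely generated group if and only if inverting them gives another Mahler function.
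\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero and let $k\geq2$ be an integer. A series $f=\sum a_nz^n\in K[[z]]$ is \emph{$k$-Mahler} if
\begin{equation}\label{eq:mahler}
p_0(z)f(z)+p_1(z)f(z^k)+\dots+p_d(z)f(z^{k^d})=0
\end{equation}
for some $p_i\in K[z]$, not all zero. We call $f$ a \emph{B\'ezivin series} if there are a finitely generated group $\Gamma\subseteq K^\times$ and an integer $M$ such that each $a_n$ is a sum of at most $M$ elements of $\Gamma$. If $M=1$ is possible, so that $a_n\in\Gamma\cup\{0\}$, we call $f$ a \emph{P\'olya series}. Our goal is to determine which B\'ezivin series satisfy an equation \eqref{eq:mahler}. The same question has a long history for other functional equations.

\subsection{Rational and $D$-finite series}
P\'olya \cite{Polya} proved that a rational linear recurrence sequence whose nonzero terms involve only finitely many primes is eventually an interlacing of geometric progressions. Benzaghou \cite{Benzaghou} extended this to number fields. B\'ezivin \cite{Bezivin} used unit equations to show that a B\'ezivin series which satisfies a linear differential equation over $K(z)$ is rational, and Bell--Smertnig \cite{BS2} treated $D$-finite series in several variables.

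\subsection{Regular sequences}
The \emph{sections} of $f$ are the series $\sum_n a_{k^jn+r}z^n$ with $j\geq0$ and $0\leq r<k^j$. Following Allouche--Shallit \cite{AS}, we say that $f$ is \emph{$k$-regular} if its sections span a finite-dimensional $K$-vector space, and \emph{$k$-automatic} if it has only finitely many sections. Regular series are Mahler by a theorem of Becker \cite{Becker}. Bell--Smertnig \cite{BS1} described the regular P\'olya series when they proved a conjecture of Reutenauer on noncommutative rational series; see Puch--Smertnig \cite{PS} for B\'ezivin series in that setting. Adamczewski--Bell--Smertnig \cite{ABS} showed that a Mahler function with finitely many distinct coefficients is automatic, which is the case of a finite group $\Gamma$. To our knowledge, the question for general Mahler functions has remained open.

\bigskip

A Mahler function with unit coefficients need be neither rational nor regular. For example, put $a_0=0$, and $a_n=2^{n'}$ for $n\geq1$, where $n'$ is the odd part of $n$. Then
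\[
a_{2n}=a_n,\qquad a_{2n+1}=2\cdot4^n,\qquad f(z)=f(z^2)+\frac{2z}{1-4z^2}.
\]
Our main theorem says that a recurrence of this shape always exists.

\begin{theorem}\label{thm:main}
For a B\'ezivin series $f=\sum a_nz^n\in K[[z]]$, the following are equivalent.
\begin{enumerate}
\item The series $f$ is $k$-Mahler.
\item The sections of $f$ span a finite-dimensional $K$-subspace of $K((z))/K(z)$.
\item The sequence $a_n$ is the first coordinate of a sequence of vectors $\vv g(n)$ satisfying
\begin{equation}\label{eq:rec}
\vv g(kn+r)=T_r\,\vv g(n)+\sum_{i=1}^s\alpha_i^n\,\vv e_{r,i}\qquad(n\geq0,\ 0\leq r<k).
\end{equation}
Here the $T_r$ are constant matrices, the $\vv e_{r,i}$ are constant vectors, $s\geq0$, and the $\alpha_i\in K^\times$ are not roots of unity.
\end{enumerate}
\end{theorem}

\subsection{P\'olya series}
A regular series is P\'olya exactly when inverting its nonzero coefficients gives another regular series \cite{BS1}. We obtain the same characterization for all Mahler functions.

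\begin{theorem}\label{thm:polya}
A $k$-Mahler series $\sum a_nz^n\in K[[z]]$ is a P\'olya series if and only if $\sum_{a_n\neq0}a_n^{-1}z^n$ is $k$-Mahler. In this case $\sum_{a_n\neq0}\psi(a_n)z^n$ is $k$-Mahler for every homomorphism $\psi$ from the group generated by the nonzero $a_n$ to $K^\times$, and the set $\{n: a_n=0\}$ is $k$-automatic.
\end{theorem}

\subsection{Coefficients of small height}
Let $h$ denote the absolute logarithmic height. By \cite{ABS}, a Mahler function over $\Qb$ is regular if and only if $h(a_n)=O(\log n)$, and there is an intermediate class in which the heights reach order $\log^2n$. This class contains no B\'ezivin series.

\begin{cor}\label{cor:regular}
Let $f=\sum a_nz^n\in\Qb[[z]]$ be a $k$-Mahler B\'ezivin series with $h(a_n)=o(n)$. Then $f$ is $k$-regular.
\end{cor}

The height condition holds whenever $f\in\Z[[z]]$ converges in the unit disc. For instance, the number of partitions of $n$ into powers of $k$ grows faster than any power of $n$ \cite{Mahler}, so it is not regular. It is therefore not a sum of boundedly many $S$-units, for any number field and any finite $S$.

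Our approach is to express all sections of $f$ in a fixed basis over $K(z)$ and to bound the denominators. At points other than roots of unity we use the linear independence of values of Mahler functions, as is done in \cite{ABS}. In our case $f$ may have poles there, and we show that they are simple with algebraic residues. At roots of unity we show that $f$ has only polynomial growth away from its poles, which bounds the denominators there as well.

Section~\ref{sec:units} contains the lemmas on sums of $S$-units. Section~\ref{sec:systems} introduces Mahler systems and treats the points which are not roots of unity. Section~\ref{sec:growth} proves the growth estimate, and Section~\ref{sec:roots} applies it at roots of unity. Theorem~\ref{thm:main} and Corollary~\ref{cor:regular} are proved in Section~\ref{sec:bezivin}, and Theorem~\ref{thm:polya} in Section~\ref{sec:polya}. We close with some questions in Section~\ref{sec:problems}.

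\section{Sums of $S$-units}\label{sec:units}

All absolute values on $\Qb$ extend one of the standard absolute values on $\Q$. A \emph{block} is a nonempty vanishing sum in which no proper nonempty subsum vanishes. Every vanishing sum can be partitioned into blocks. We rely on the following consequences of the subspace theorem.

\begin{theorem}[Evertse \cite{Evertse}, van der Poorten--Schlickewei \cite{vdPS}]\label{thm:unit}
Let $M\geq1$.
\begin{enumerate}
\item[(a)] For each finitely generated group $\Gamma\subseteq\Qb^\times$ there is a finite set $\Phi$ containing all ratios $x_i/x_j$, where $x_1+\dots+x_t=0$ is a block with $x_i\in\Gamma$ and $t\leq M$.
\item[(b)] Let $\Gamma$ be the group of $S$-units of a number field, let $v\in S$ and let $\varepsilon>0$. There is a constant $C$ such that
\[
\log|x_1+\dots+x_t|_v\geq\max_i\log|x_i|_v-\varepsilon\max_ih(x_i)-C
\]
whenever $x_i\in\Gamma$, $1\leq t\leq M$, and no nonempty subsum vanishes.
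\end{enumerate}
\end{theorem}

Every finitely generated subgroup of $\Qb^\times$ lies in a group $\Gamma$ of $S$-units, and we fix such a group. The \emph{length} $\ell(a)$ is the least number of elements of $\Gamma$ with sum $a$, or $\infty$ if there is no such sum. If $\ell(a)<\infty$, we choose a shortest representation of $a$ in which the largest height of a summand is minimal. We call these summands the \emph{terms} of $a$, and write $\lambda(a)$ for their largest height. We put $\ell(0)=\lambda(0)=0$. No nonempty subsum of the terms of $a$ vanishes, and every subsum $a'$ satisfies $\lambda(a')\leq\lambda(a)$.

\begin{lemma}\label{lem:heights}
Let $a=y_1+\dots+y_t$ with $y_j\in\Gamma$ and $1\leq t\leq M$. Then
\[
\lambda(a)\leq\max_jh(y_j)+O(1)\qquad\text{and}\qquad\lambda(a)\leq2h(a)+O(1),
\]
with constants depending only on $\Gamma$ and $M$.
\end{lemma}

\begin{proof}
Let the $x_i$ be the terms of $a$. In $\sum x_i-\sum y_j=0$, a block containing some $x_i$ also contains some $-y_j$. This gives the first bound. By Theorem~\ref{thm:unit}(b), we have $\log^+|x_i|_v\leq\log^+|a|_v+\varepsilon\lambda(a)+O(1)$ for $v\in S$. Summing over $S$ with the usual weights and taking $\varepsilon=1/(2|S|)$ gives the second.
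\end{proof}

The next lemma is in the spirit of the applications of the subspace theorem by Corvaja--Zannier \cite{CZ}.

\begin{lemma}\label{lem:limit}
Let $v$ be an absolute value on $\Qb$ lying above $S$, and let $c$ belong to the completion. Suppose that $\ell(y_n)\leq M$, $h(y_n)=O(n)$ and $|y_n-c|_v\leq e^{-\eta n}$ for all large $n$, where $\eta>0$. Then $c$ is algebraic and $\ell(c)\leq M$.
\end{lemma}

\begin{proof}
Throughout, $n$ is large. By Lemma~\ref{lem:heights}, $\lambda(y_n)\leq Bn$ for some $B$. For $0\leq t\leq M$ put $\eta_t=4^{t-M}\eta$, and call $y$ \emph{$(t,n)$-admissible} if
\[
\ell(y)\leq t,\qquad\lambda(y)\leq Bn,\qquad|y-c|_v\leq e^{-\eta_tn}.
\]
Thus $y_n$ is $(M,n)$-admissible. Choose a $(t_n,n)$-admissible element $u_n$ with $t_n$ minimal. Each term $x$ of $u_n$ satisfies
\begin{equation}\label{eq:large}
|x|_v>e^{-\eta_{t_n}n/3},
\end{equation}
since otherwise $u_n-x$ would be $(t_n-1,n)$-admissible.

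Put $t=\min(t_n,t_{n+1})$, so that $|u_n-u_{n+1}|_v\leq2e^{-\eta_tn}$. Write out $u_n-u_{n+1}$ in terms and delete a maximal vanishing subsum. By Theorem~\ref{thm:unit}(b), every remaining term has absolute value at most $e^{-\eta_tn/2}$.

If $t_{n+1}<t_n$, then by \eqref{eq:large} all terms of $u_{n+1}$ were deleted. So $u_{n+1}$ equals a subsum of the terms of $u_n$, and is $(t_{n+1},n)$-admissible. This contradicts the minimality of $t_n$. Hence $t_n$ is eventually nondecreasing, and so eventually constant. When $t_n=t_{n+1}$, no term remains, so $u_n=u_{n+1}$. Therefore $c=u_n$ for large $n$.
\end{proof}

Note that B\'ezivin series form a module over $K[z]$, and that their sections are again B\'ezivin series.

\begin{lemma}\label{lem:poles}
Let $g=\sum g_nz^n\in\Qb[[z]]$ be a B\'ezivin series with $h(g_n)=O(n)$. Suppose that $Pg$ converges on a disc $|z|_v<\rho$ for some nonzero $P\in\Qb[z]$. Then every pole of $g$ in this disc is simple and has algebraic residue. In particular, the finite poles of a rational B\'ezivin series are simple.
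\end{lemma}

\begin{proof}
Let $\beta$ be such a pole. After multiplying $g$ by a polynomial, we may assume that it is the only pole in the disc, and that it has order $2$ if it was not simple. Then
\[
\beta^ng_n=c_1n+c_0+O(e^{-\eta n})
\]
for some $\eta>0$. Choose $\Gamma$ and $M$ so that $v$ lies above $S$, $\beta\in\Gamma$ and $\ell(g_n)\leq M$. For each integer $D\geq1$, Lemma~\ref{lem:limit} applied to $\beta^{n+D}g_{n+D}-\beta^ng_n$ gives $\ell(Dc_1)\leq2M$.

Suppose that $c_1\neq0$, and let $q$ be a prime not lying below $S$. Take $D=q^i$ and apply Theorem~\ref{thm:unit}(a) to the group generated by $\Gamma$, $c_1$ and $q$. It follows that the numbers $q^ic_1$ lie in finitely many cosets of $\Gamma$, which is false. Hence $c_1=0$ and the pole is simple. Lemma~\ref{lem:limit} now shows that $c_0$ is algebraic.
\end{proof}

Our last lemma controls partial sums. Its constant does not depend on the number of steps.

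\begin{lemma}\label{lem:chain}
For each $M\geq0$ there is a constant $C_M\geq0$, depending also on $\Gamma$, with the following property. Let $g_0,\dots,g_n$ have length at most $M$, and suppose that $\lambda(g_i-g_{i-1})\leq H$ for $1\leq i\leq n$, where $H\geq0$. If $\lambda(g_0)\leq H$, then $\lambda(g_n)\leq H+C_M$. In any case, $\lambda(g_n-g_0)\leq H+C_{2M}$.
\end{lemma}

\begin{proof}
The second assertion follows by applying the first to $g_i-g_0$. We prove the first by induction on $M$, starting from $C_0=0$. Let $c$ be the largest height of an element of the set $\Phi$ for blocks with at most $5M$ summands. Put $G=C_{M-1}+c+1$ and $C_M=MG$.

Suppose that $\lambda(g_n)>H+MG$. By the pigeonhole principle there is $T$ with $H\leq T\leq H+(M-1)G$ such that no term of $g_n$ has height in $(T,T+G]$. Let $X\neq0$ be the sum of the terms of height greater than $T+G$, and put $Y_i=g_i-X$. Then $\ell(Y_n)\leq M-1$ and $\lambda(Y_n)\leq T$.

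Suppose that $Y_n,\dots,Y_{i+1}$ have length at most $M-1$. The induction hypothesis for this sequence gives $\lambda(Y_{i+1})\leq T+C_{M-1}$. So $Y_i=Y_{i+1}-(g_{i+1}-g_i)$ is a sum of at most $3M$ elements of $\Gamma$ of height at most $T+C_{M-1}$. In $g_i-X-Y_i=0$, a block containing a summand of $X$ consists of elements of height greater than $T+C_{M-1}$, so it contains no summand of $Y_i$. Hence $X$ is a nonempty sum of terms of $g_i$ of height greater than $T$, and $\ell(Y_i)\leq M-1$. We may thus continue down to $i=0$, where this contradicts $\lambda(g_0)\leq H$.
\end{proof}

\section{Mahler systems}\label{sec:systems}

For $j\geq0$ and $0\leq r<k^j$, define $\Lambda_{j,r}\sum g_nz^n=\sum g_{k^jn+r}z^n$ on $K((z))$. We have
\begin{equation}\label{eq:cartier}
g(z)=\sum_rz^r(\Lambda_{j,r}g)(z^{k^j}),\qquad\Lambda_{j,r}\big(u(z)g(z^{k^j})\big)=(\Lambda_{j,r}u)\,g,
\end{equation}
and
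\begin{equation}\label{eq:trace}
z^r(\Lambda_{j,r}u)(z^{k^j})=k^{-j}\sum_{\zeta^{k^j}=1}\zeta^{-r}u(\zeta z).
\end{equation}
In particular $\Lambda_{j,r}$ preserves $K(z)$.

We recall that one can always arrange $p_0\neq0$ in \eqref{eq:mahler} (see \cite{Becker}). Comparing coefficients then shows that the $a_n$ lie in a finitely generated ring. If $K=\Qb$, it also shows that $f$ converges near $0$ for every absolute value, and hence that $h(a_n)=O(n)$. The following lemma is standard.

\begin{lemma}\label{lem:span}
A power series is $k$-Mahler if and only if its sections span a finite-dimensional vector space over $K(z)$.
\end{lemma}

\begin{proof}
If \eqref{eq:mahler} holds with $p_0\neq0$, then by \eqref{eq:cartier} the $K(z)$-span of $f(z),\dots,f(z^{k^{d-1}})$ is stable under every $\Lambda_{1,r}$. Conversely, suppose that the $K(z)$-span $V$ of $1$ and the sections of $f$ is finite-dimensional. Choose a basis $\vv f=(f_0,\dots,f_m)^{T}$ in which $f_0=1$ and the other $f_l$ are sections. By \eqref{eq:cartier},
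\begin{equation}\label{eq:system}
\vv f(z)=A(z)\vv f(z^k)
\end{equation}
for some matrix $A$ over $K(z)$. This matrix is invertible because the $f_l$ are independent. So $V$ contains $f(z^{k^i})$ for all $i$, and these series are dependent.
\end{proof}

A \emph{B\'ezivin system} is a solution $\vv f$ of \eqref{eq:system} whose entries $f_0=1,f_1,\dots,f_m$ are B\'ezivin series, linearly independent over $K(z)$. Every power series in their $K(z)$-span is $k$-Mahler. Put $A_j(z)=A(z)A(z^k)\cdots A(z^{k^{j-1}})$. Then
\begin{equation}\label{eq:sections}
\vv f(z)=A_j(z)\vv f(z^{k^j}),\qquad\Lambda_{j,r}\vv f=(\Lambda_{j,r}A_j)\,\vv f.
\end{equation}
When $K=\Qb$, the first identity continues $\vv f$ meromorphically to $|z|_v<1$ for every $v$. We call $\beta\in K^\times$ \emph{ordinary} if it is not a root of unity and $A(\beta^{k^i})$ is defined and invertible for all $i\geq0$.

We use the following theorem from Mahler's method. It is due to Adamczewski--Faverjon \cite{AF}, building on Nishioka \cite{Nishioka} and Philippon \cite{Philippon}. For the version with an arbitrary absolute value, see \cite{ABS}.

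\begin{theorem}\label{thm:values}
Let $\vv f$ be a solution of \eqref{eq:system} whose entries lie in $\Qb[[z]]$ and are linearly independent over $\Qb(z)$. Let $v$ be an absolute value on $\Qb$, and let $\beta\in\Qb^\times$ be ordinary with $|\beta|_v<1$. Then the $v$-adic values $f_0(\beta),\dots,f_m(\beta)$ are linearly independent over $\Qb$.
\end{theorem}

From here until the end of Section~\ref{sec:roots}, we fix a B\'ezivin system over $K=\Qb$.

\begin{prop}\label{prop:ordinary}
Let $u_0,\dots,u_m\in K(z)$, and suppose that $g=\sum u_lf_l$ is a B\'ezivin series. Then $u_1,\dots,u_m$ have no pole at any ordinary point.
\end{prop}

\begin{proof}
Let $\beta$ be ordinary, and suppose that the largest order of a pole of $u_0,\dots,u_m$ at $\beta$ is $e\geq1$. By Kronecker's theorem, $|\beta|_v<1$ for some $v$. Theorem~\ref{thm:values} shows that $g$, as a $v$-adic function, has a pole of order exactly $e$ at $\beta$. By Lemma~\ref{lem:poles}, we have $e=1$ and $\sum_l\operatorname{Res}_\beta(u_l)f_l(\beta)\in\Qb$. Since $f_0=1$, Theorem~\ref{thm:values} gives $\operatorname{Res}_\beta(u_l)=0$ for $l\geq1$.
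\end{proof}

\begin{cor}\label{cor:poles}
The poles of the last $m$ columns of all the matrices $\Lambda_{j,r}A_j$ lie in one finite subset of $K\cup\{\infty\}$. Except possibly at roots of unity, their orders are bounded independently of $j$ and $r$.
\end{cor}

\begin{proof}
By \eqref{eq:trace}, the pole order of $\Lambda_{j,r}A_j$ at $\beta\in K^\times$ is at most the largest pole order of $A_j$ at a $k^j$-th root of $\beta$. So each such pole has the form $\sigma^{k^i}$, where $\sigma$ is a pole of $A$. All but finitely many of these points are ordinary, and ordinary points are excluded by \eqref{eq:sections} and Proposition~\ref{prop:ordinary}.

If $\xi\in K^\times$ is not a root of unity, then the sequence $\xi,\xi^k,\xi^{k^2},\dots$ meets each pole of $A$ at most once. This bounds the pole order of $A_j$ at $\xi$. At $0$ and $\infty$ the pole order of $A_j$ is $O(k^j)$, so that of $\Lambda_{j,r}A_j$ is $O(1)$ by \eqref{eq:trace}.
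\end{proof}

\section{Growth near the unit circle}\label{sec:growth}

We now fix an embedding $\Qb\subset\C$. The poles of $\vv f$ may accumulate on the whole unit circle, but we show that $\vv f$ has moderate growth between them.

\begin{prop}\label{prop:growth}
There is $R>1$ such that, for all $\rho\in(0,1)$ outside a countable set,
\[
\max_{|z|^{k^J}=\rho}\|\vv f(z)\|=O_\rho(R^J)\qquad(J\geq0).
\]
\end{prop}

The first step is to choose a better basis. Call $\theta,\theta'\in\Qb^\times$ \emph{equivalent} if $\theta^{k^i}/\theta'^{\,k^j}$ is a root of unity for some $i,j\geq0$. We write $\vv g[n]$ for the coefficient of $z^n$ in a series $\vv g$.

\begin{lemma}\label{lem:basis}
There is a column $\vv g$ of B\'ezivin series $g_1,\dots,g_m$ such that $1,g_1,\dots,g_m$ have the same $\Qb(z)$-span as $f_0,\dots,f_m$, and
\begin{equation}\label{eq:normal}
Q(z)\vv g(z)=B(z)\vv g(z^k)+\vv u(z),\qquad Q=z^a(1-z^N)^b.
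\end{equation}
Here $B$ is a polynomial matrix, and $\vv u[n]=\sum_{i=1}^s\vv u_i[n]$ for large $n$, where the two-sided sequences $\vv u_i$ satisfy $\vv u_i[n+N]=\theta_i\vv u_i[n]$. The $\theta_i\in\Qb^\times$ are pairwise inequivalent and are not roots of unity.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:poles}, for a suitable $N$ the sections of the $f_l$, taken modulo $\Qb(z)$, generate a free module of rank $m$ over $\Qb[z,z^{-1},(1-z^N)^{-1}]$. Clearing denominators, we may represent a basis by $\Qb[z]$-linear combinations $g_l$ of sections. Each $\Lambda_{1,r}g_l$ is again such a combination. So \eqref{eq:cartier} gives an equation \eqref{eq:normal}, with $kN$ in place of $N$ and with $\vv u$ rational.

The entries of $\vv u$ are B\'ezivin series, so their poles are simple by Lemma~\ref{lem:poles}. By multiplying \eqref{eq:normal} by a polynomial, we may increase $b$ and replace $N$ by any multiple. In this way we remove the poles of $\vv u$ at roots of unity.

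Let $\vv e/(1-\alpha z)$ be a polar part of $\vv u$. Subtracting $Q(1/\alpha)^{-1}\vv e/(1-\alpha z)$ from $\vv g$ removes this pole from $\vv u$, and introduces at most simple poles at its $k$-th roots. After finitely many such steps, any two equivalent poles of $\vv u$ differ by a root of unity. Finally, we enlarge $N$ so that $\alpha^N$ is constant on each equivalence class, and we group the polar parts by classes.
\end{proof}

Let $E_{i,j}$ be the space of formal two-sided series $w=\sum_{n\in\Z}w[n]z^n$ with $w[n+Nk^j]=\theta_iw[n]$. It is finite-dimensional, and $w\mapsto w(z^k)$ maps it into $E_{i,j+1}$. Since $\theta_i\neq1$, multiplication by $Q$ is injective on $E_{i,j}$, and hence bijective. We may therefore define $\vv w_{i,j}\in E_{i,j}^m$ by
\begin{equation}\label{eq:runs}
Q\vv w_{i,0}=\vv u_i,\qquad Q\vv w_{i,j+1}=B\,\vv w_{i,j}(z^k).
\end{equation}
Put
\[
\vv W_{i,j}=\sum_{n\geq k^j}\vv w_{i,j}[n]z^n,\qquad\vv b=\vv g-\sum_{i=1}^s\sum_{j\geq0}\vv W_{i,j}.
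\]
Each $\vv W_{i,j}$ is rational with denominator $1-\theta_iz^{Nk^j}$. Let $D=\max(\deg Q,\deg B)$. By \eqref{eq:runs}, the series
\[
\vv p=\vv u-Q\sum_i\vv W_{i,0}\qquad\text{and}\qquad\vv q_{i,j}=B\,\vv W_{i,j}(z^k)-Q\vv W_{i,j+1}
\]
are polynomials, and $\vv q_{i,j}$ involves only exponents in $[k^{j+1},k^{j+1}+D)$. We have
\begin{equation}\label{eq:rest}
Q\vv b=B\,\vv b(z^k)+\vv p+\sum_{i,j}\vv q_{i,j}.
\end{equation}

Choose $\Gamma$ and $M$ so that all coefficients of all $g_l$ have length at most $M$. We take $\Gamma$ large enough to contain the $\theta_i$, the $\theta_i-1$, and the nonzero coefficients of $B$ and $\vv p$.

\begin{lemma}\label{lem:runs}
Let $g$ be a coordinate of $\vv g$, and let $w_{i,j}$ be the same coordinate of $\vv w_{i,j}$. Then $\sum_{i,j}\ell(w_{i,j}[r])\leq M$ for every $r\in\Z$. In particular, all coefficients of $\vv b$ have length at most $2M$.
\end{lemma}

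\begin{proof}
It suffices to bound the sum over $j\leq J_0$, for each $J_0$. Put $\Theta=\sum_ih(\theta_i)$, and choose $J>J_0$ with $k^{J-J_0}h(\theta_i)>\Theta$ for all $i$. Let $\vv g^*=\vv g-\sum_i\sum_{j\leq J}\vv W_{i,j}$. Then $Q\vv g^*-B\vv g^*(z^k)$ differs from $B\sum_i\vv W_{i,J}(z^k)$ by a polynomial.

For every $v$, the series $\vv g^*$ converges near $0$, and $Q$ has no zero with $0<|z|_v<1$. The last equation therefore shows that $\vv g^*$ converges for
\[
|z|_v<\min\Big(1,\ \min_i|\theta_i|_v^{-1/(Nk^{J+1})}\Big).
\]
Let $g^*$ be the coordinate of $\vv g^*$ corresponding to $g$. It is a B\'ezivin series, so only finitely many places contribute to the heights of its coefficients. For $n=r+Nk^Jt$ and $t\to\infty$, we obtain $h(g^*[n])\leq\Theta t/k+o(t)$. By Lemma~\ref{lem:heights}, $g^*[n]$ is a sum of boundedly many elements of height at most $\Theta t+o(t)$ in a larger fixed group $\Gamma'$. We may assume that $\Gamma'$ contains the nonzero $w_{i,j}[r]$ with $j\leq J$.

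Now expand $g[n]$ into its terms in $\Gamma$, expand $g^*[n]$ as above, and partition
\[
\sum_i\sum_{j\leq J}w_{i,j}[r]\,\theta_i^{k^{J-j}t}+g^*[n]-g[n]=0
\]
into blocks. Consider the block of a nonzero summand $w_{i,j}[r]\theta_i^{k^{J-j}t}$ with $j\leq J_0$, and apply Theorem~\ref{thm:unit}(a) to $\Gamma'$. For large $t$ this block contains no other summand of the double sum, because no ratio of two of the bases $\theta_i^{k^{J-j}}$ is a root of unity. It contains no summand of $g^*[n]$ either, by comparison of heights. So these numbers $w_{i,j}[r]\theta_i^{k^{J-j}t}$ are sums of pairwise disjoint sets of terms of $g[n]$. As $\theta_i\in\Gamma$, the lemma follows.
\end{proof}

For a vector, we let $\lambda$ denote the maximum over its coordinates.

\begin{lemma}\label{lem:log}
We have $\lambda(\vv w_{i,j}[n])=O(1+j+|n|/k^j)$ for $n\in\Z$, and $\lambda(\vv b[n])=O(\log(n+2))$ for $n\geq0$.
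\end{lemma}

\begin{proof}
Let $H_j$ be the maximum of $\lambda(\vv w_{i,j}[n])$ over all $i$ and $0\leq n<Nk^j$. Consider the bound
\begin{equation}\label{eq:bound}
\lambda(y[n])\leq H_j+O(1+|n|/k^j)\qquad(n\in\Z),
\end{equation}
with a constant independent of $j$. It holds for the coordinates of $\vv w_{i,j}$ by the definition of $E_{i,j}$. By \eqref{eq:runs} and Lemmas~\ref{lem:heights} and~\ref{lem:runs}, it holds for the coordinates of $Q\vv w_{i,j+1}$.

Suppose that $y\in E_{i,j+1}$ has coefficients of length at most $2^bM$, and that \eqref{eq:bound} holds for $(1-z^N)y$. We apply Lemma~\ref{lem:chain} to
\[
y[n],\ y[n+N],\ y[n+2N],\ \dots,\ y[n+Nk^{j+1}]=\theta_iy[n].
\]
It bounds $\lambda((\theta_i-1)y[n])$ by the right-hand side of \eqref{eq:bound}. Since $\theta_i-1\in\Gamma$, the bound \eqref{eq:bound} holds for $y$. Doing this $b$ times, we obtain $H_{j+1}\leq H_j+O(1)$, which proves the first assertion.

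It follows that the coefficient of $z^n$ in $\vv p+\sum\vv q_{i,j}$ has bounded length, and that its $\lambda$ is $O(\log(n+2))$. Put $H(X)=\max_{n\leq X}\lambda(\vv b[n])$. Starting from \eqref{eq:rest}, we again remove the factors $1-z^N$ one at a time by Lemma~\ref{lem:chain}. This time each chain begins at a negative index, where the coefficient is zero. We obtain
\[
H(X)\leq\max\big(H((X+a)/k),\ C\log(X+2)\big)+C
\]
for some constant $C$, and the second assertion follows by induction.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:growth}}
By Lemmas~\ref{lem:runs} and~\ref{lem:log}, the coefficients of $\vv b$ have polynomial growth. So $\|\vv b(z)\|$ is bounded by a constant times a power of $(1-|z|)^{-1}$. The same lemmas give a constant $C>1$ with
\[
\|\vv W_{i,j}(z)\|\leq\frac{C^{j+1}|z|^{k^j}}{|1-\theta_iz^{Nk^j}|}\qquad(|z|<1).
\]
Hence $\vv g=\vv b+\sum\vv W_{i,j}$ holds as an identity of meromorphic functions on the unit disc.

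Exclude the countably many $\rho$ for which $|\theta_i|\rho^{Nk^e}=1$ for some $i$ and some $e\in\Z$. If $|z|^{k^J}=\rho$, then
\[
|1-\theta_iz^{Nk^j}|\geq\big|1-|\theta_i|\rho^{Nk^{j-J}}\big|\gg_\rho k^{-J}.
\]
Also $\sum_jC^j\rho^{k^{j-J}}=O_\rho(C^J)$. This gives the required estimate for $\vv g$. Each $f_l$ is a $\Qb(z)$-linear combination of $1,g_1,\dots,g_m$, and near the unit circle a rational function is bounded by a power of $(1-|z|)^{-1}$. After excluding countably many further $\rho$ to avoid poles, we obtain the estimate for $\vv f$.\qed

\section{Poles at roots of unity}\label{sec:roots}

Let $\omega\neq0$ satisfy $\omega^k=\omega$, and put $\vv F(t)=\vv f(\omega e^t)$ for $\operatorname{Re}t<0$. Let $\mathcal M$ be the field of meromorphic germs at $t=0$. For a row vector $\vv r$ over $\mathcal M$, define
\[
(\tau\vv r)(t)=\vv r(t/k)A(\omega e^{t/k}),\qquad\text{so that}\qquad(\tau\vv r)(t)\vv F(t)=\vv r(t/k)\vv F(t/k).
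\]
The following lemma is a variant of the theorem of Rand\'e \cite{Rande} that a Mahler function is either rational or has a natural boundary.

\begin{lemma}\label{lem:germs}
If $\vv r\in\mathcal M^{m+1}$ and $\vv r(t)\vv F(t)=0$ for small $t$ with $\operatorname{Re}t<0$, then $\vv r=0$.
\end{lemma}

\begin{proof}
Suppose that the space of such relations is nonzero, and let $E$ be its basis matrix in reduced row echelon form. Then $\tau E$ is another basis matrix, so $E$ is the reduced echelon form of $\tau E$. Thus, if $E$ is meromorphic for $|t|<\delta$, it is meromorphic for $|t|<k\delta$. Hence $E$ is meromorphic on $\C$, and $E\vv F=0$ on the left half-plane. The rows of $E(t+2\pi i)$ are also relations in reduced echelon form, so $E$ has period $2\pi i$. We now regard $E$ as a meromorphic function of $z=\omega e^t\in\C^\times$. The matrices $E(z^k)$ and $E(z)A(z)$ have the same row space.

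Let $P$ be the Pl\"ucker vector of $E$, scaled to be holomorphic and nowhere zero on $\C^\times$. Then $P(z^k)=\mu(z)P(z)A^*(z)$, where $A^*$ is an exterior power of $A$ and the function $\mu$ has finitely many zeros and poles in $\C^\times$. Let $T(x)$ be the mean of $\log\|P\|$ over $|z|=e^x$. By Jensen's formula for $\mu$,
\[
T(kx)\leq T(x)+O(|x|)\qquad(|x|\to\infty).
\]
It follows that $T(x)\leq O(|x|)$. By Jensen's formula again, every nonzero $\C$-linear combination of the coordinates of $P$ has finitely many zeros in $\C^\times$. The entries of $E$ are ratios of such coordinates, so each nonconstant entry takes every value only finitely often. By Picard's theorem the entries are rational. This is impossible, as independence of the $f_l$ over $\Qb(z)$ implies independence over $\C(z)$.
\end{proof}

The Banach space argument in the next proof is a form of Adams's lemma on $q$-difference operators (see Sauloy \cite{Sauloy}).

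\begin{prop}\label{prop:periodic}
Let $\omega\neq0$ satisfy $\omega^{k^p}=\omega$ for some $p\geq1$, and let $\nu\geq0$ be the pole order of $A_p$ at $\omega$. Then $A_{pj}$ has a pole of order at most $m\nu$ at $\omega$, for every $j$.
\end{prop}

\begin{proof}
Replacing $k$ by $k^p$ and $A$ by $A_p$, we may assume that $p=1$. Fix a coordinate $F$ of $\vv F$, and let $\vv r_j$ be the corresponding row of $A_j(\omega e^{t/k^j})$. Then $\vv r_{j+1}=\tau\vv r_j$ and $\vv r_j(t)\vv F(t)=F(t/k^j)$. There is a relation $\sum_{i=0}^{m+1}b_i\vv r_i=0$ in which the $b_i$ are holomorphic at $0$ and do not all vanish there. Let $e$ be the largest index with $b_e(0)\neq0$.

Increase the constant $R$ of Proposition~\ref{prop:growth} so that $\sum_{i<e}|b_i(0)|R^i\leq\frac12|b_e(0)|R^e$. Let $\mathcal B$ be the Banach space of sequences $(y_j)_{j\geq0}$ with norm $\sup_j|y_j|R^{-j}$. Define $L_t\colon\mathcal B\to\C^e\oplus\mathcal B$ by
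\[
L_ty=\Big((y_0,\dots,y_{e-1}),\ \Big(\sum_{i=0}^{m+1}b_i(t/k^j)y_{j+i}\Big)_{j\geq0}\Big).
\]
This bounded operator depends holomorphically on $t$ near $0$. At $t=0$ it is given by a recurrence of order $e$ with constant coefficients, and our choice of $R$ shows that solving the recurrence gives a bounded inverse. Hence $L_t^{-1}$ exists and is holomorphic for small $t$. In particular there are holomorphic germs $c_i$ such that $y_e=\sum_{i<e}c_i(t)y_i$ whenever the second component of $L_ty$ vanishes.

By Proposition~\ref{prop:growth}, this applies to $y_j=F(t/k^j)$ for all small $t$ with $\operatorname{Re}t$ negative and outside a countable set. By continuity, $F(t/k^e)=\sum_{i<e}c_i(t)F(t/k^i)$ on a left half-disc. Lemma~\ref{lem:germs} gives $\vv r_e=\sum_{i<e}c_i\vv r_i$. Applying $\tau$ repeatedly, we see that every $\vv r_j$ is a holomorphic combination of $\vv r_0,\dots,\vv r_{e-1}$. These have poles of order at most $(e-1)\nu\leq m\nu$.
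\end{proof}

\section{B\'ezivin series}\label{sec:bezivin}

We return to an arbitrary algebraically closed field $K$ of characteristic zero. Let $\mathcal R\subset K$ be a finitely generated ring. We use two known facts: the group $\mathcal R^\times$ is finitely generated \cite{Roquette}, and there is a ring homomorphism $\varphi\colon\mathcal R\to\Qb$ which is injective on $\mathcal R^\times$ \cite{GS}.

\begin{lemma}\label{lem:special}
Propositions~\ref{prop:ordinary} and~\ref{prop:periodic} and Corollary~\ref{cor:poles} hold over $K$. Moreover, the finite poles of a rational B\'ezivin series over $K$ are simple.
\end{lemma}

\begin{proof}
We first bound the degree of a linear relation. Consider any solution of \eqref{eq:system} with $A$ invertible, and suppose that a nonzero multiple of $A$ by a polynomial has polynomial entries of degree at most $D$. Assume that the space of relations between the entries over the field of rational functions is nonzero. Let $P$ be its Pl\"ucker vector, with coprime polynomial coordinates of maximal degree $\delta$. As in Lemma~\ref{lem:germs}, $P(z^k)$ is proportional to $P(z)A^*(z)$. Hence $k\delta\leq\delta+(m+1)D$, and by Cramer's rule there is a nonzero polynomial relation of degree at most $(m+1)D$.

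For a B\'ezivin system over $K$, the series $z^if_l$ with $i\leq(m+1)D$ are linearly independent over $K$. So some maximal minor $\Delta$ of their coefficient matrix is nonzero. By the previous paragraph, a specialization which keeps $\Delta$ and $\det A$ nonzero keeps the $f_l$ independent over $\Qb(z)$.

Now suppose that one of the two propositions, or the last assertion, fails. A counterexample involves finitely many B\'ezivin series, one point ($\beta$, $\omega$ or a multiple pole), and finitely many nonzero rational functions $c\prod(z-\sigma)^{e_\sigma}$. Among these functions we include $\det A$ and the nonzero entries of $A$. Choose $\mathcal R$ so that $\mathcal R^\times$ contains $\Gamma$, $\Delta$, the constants $c$, and all nonzero differences between $0$, the given point and the points $\sigma$. Then $\varphi$ preserves all the relevant pole orders and sends our system to a B\'ezivin system. If $\beta$ is ordinary then so is $\varphi(\beta)$, because $\varphi$ is injective on units. We obtain a counterexample over $\Qb$, which is a contradiction. The deduction of Corollary~\ref{cor:poles} is valid over $K$ as it stands.
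\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
Condition (3) implies (2), since sections of rational functions are rational, and (2) implies (1) by Lemma~\ref{lem:span}.

Assume (1). If $f$ is rational, then (2) is clear. Otherwise, the proof of Lemma~\ref{lem:span} gives a B\'ezivin system with $f_1=f$. We claim that the pole orders of all $A_j$ at all roots of unity $\xi$ are bounded uniformly. Before the sequence $\xi,\xi^k,\xi^{k^2},\dots$ enters its cycle, it meets each pole of $A$ at most once. Only finitely many cycles contain a pole of $A$, and for these Proposition~\ref{prop:periodic} bounds the contribution of any number of complete periods. An incomplete period again meets each pole at most once. This proves the claim.

By \eqref{eq:trace} and Corollary~\ref{cor:poles}, the entries in the last $m$ columns of the matrices $\Lambda_{j,r}A_j$ now have poles of bounded order in a fixed finite subset of $K\cup\{\infty\}$. They therefore lie in a finite-dimensional $K$-vector space. As $f_0=1$, condition (2) follows from \eqref{eq:sections}.

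Finally assume (2). Let $\vv g$ be a finite column of sections, beginning with $f$, which spans all sections modulo $K(z)$. Then
\begin{equation}\label{eq:affine}
\Lambda_{1,r}\vv g=T_r\vv g+\vv u_r
\end{equation}
with $T_r$ constant and $\vv u_r$ rational. The entries of $\vv u_r$ are B\'ezivin series. By Lemma~\ref{lem:special}, they are linear combinations of monomials and of series $1/(1-\alpha z)$. For any $D$ and $N$, the span of $1,z,\dots,z^D$ and the series $1/(1-\zeta z)$ with $\zeta^N=1$ is stable under taking sections. Appending these series to $\vv g$ for suitable $D$ and $N$, and comparing coefficients, we obtain \eqref{eq:rec}.\qed

\subsection*{Proof of Corollary~\ref{cor:regular}}
If $h(a_n)=o(n)$, then all sections of $f$ converge on $|z|_v<1$ for every $v$. The same is then true of the rational functions $\vv u_r$ in \eqref{eq:affine}. By Kronecker's theorem their finite poles are roots of unity, so \eqref{eq:rec} holds with $s=0$.\qed

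\bigskip
\noindent\textbf{Remarks.}
\begin{itemize}
\item The B\'ezivin hypothesis is needed in Theorem~\ref{thm:main}. The Mahler function $\prod_{j\geq0}(1-z^{k^j})^{-1}$ has integer coefficients and converges in the unit disc. If it satisfied (2), the functions $\vv u_r$ in \eqref{eq:affine} would have poles only at roots of unity, and its coefficients would have polynomial growth.
\item Iterating \eqref{eq:rec} shows that the only departure from regularity is through powers $\alpha_i^{\lfloor n/k^j\rfloor}$, multiplied by matrix products which depend on the last $j$ digits of $n$ in base $k$.
\end{itemize}

\section{P\'olya series}\label{sec:polya}

We need one more consequence of Theorem~\ref{thm:unit}. The use of irreducible components below follows an idea of Bell--Smertnig \cite{BS1}.

\begin{lemma}\label{lem:rank}
Let $\Gamma\subseteq\Qb^\times$ be finitely generated, let $\psi\colon\Gamma\to K^\times$ be a homomorphism, and put $\psi(0)=0$. If a possibly infinite matrix $(x_{ab})$ with entries in $\Gamma\cup\{0\}$ has finite rank, then so does $(\psi(x_{ab}))$.
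\end{lemma}

\begin{proof}
Let $d\geq1$ be the rank, and choose an invertible $d\times d$ submatrix with inverse $C$. Then $x_{ab}=\vv p_aC\vv q_b$, where $\vv p_a$ consists of the entries of row $a$ in the chosen columns, and $\vv q_b$ of the entries of column $b$ in the chosen rows. If $x_{ab}\neq0$, consider its block in this equation. By Theorem~\ref{thm:unit}(a), every pair $(\vv p_a,\vv q_b)$ satisfies one of finitely many equations $\vv pC\vv q=\gamma p_iq_l$, where $\gamma=0$ is allowed.

Let $X$ and $Y$ be irreducible components of the Zariski closures of $\{\vv p_a\}$ and $\{\vv q_b\}$. As $X\times Y$ is irreducible, one of these equations holds on all of it. So the rows and the columns can each be divided into finitely many classes such that every resulting submatrix has rank at most one. Since $\psi$ is multiplicative, it preserves the vanishing of $2\times2$ minors.
\end{proof}

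\subsection*{Proof of Theorem~\ref{thm:polya}}
If both series are $k$-Mahler, then the nonzero $a_n$ and their inverses lie in a finitely generated ring. Its unit group is finitely generated, so $f=\sum a_nz^n$ is a P\'olya series.

Conversely, let $f$ be a $k$-Mahler P\'olya series, and write $\psi(f)=\sum\psi(a_n)z^n$ with $\psi(0)=0$. We show that $\psi(f)$ is $k$-Mahler; inversion is a special case. By applying a specialization $\varphi$ which is injective on units, and replacing $\psi$ by $\psi\circ\varphi^{-1}$, we may assume that $f\in\Qb[[z]]$.

Take the recurrence \eqref{eq:rec} constructed in the proof of Theorem~\ref{thm:main}, and let $\mathcal G$ be the span of the coordinate sequences of $\vv g$. These are the coefficient sequences of B\'ezivin series, and there is a constant $C$ such that every $g\in\mathcal G$ satisfies $h(g(n))\leq Cn+O_g(1)$. The coefficient sequence of any section of $f$ has the form
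\[
y(n)=g(n)+\sum_\beta c_\beta\beta^n,
\]
where $g\in\mathcal G$ and $\beta$ runs over finitely many of the numbers $\alpha_i^{k^j}$.

Let $N$ be the number of roots of unity in $\Q(\alpha_1,\dots,\alpha_s)$. Restrict $n$ to a residue class modulo $N$, and combine the summands with equal $\beta^N$. No ratio of two remaining bases is then a root of unity. There are two cases.
\begin{itemize}
\item \textbf{Case 1.} Some $\beta$ with $c_\beta\neq0$ has $h(\beta)>2C$. By Lemma~\ref{lem:heights}, $g(n)$ is a sum of boundedly many $S$-units of height at most $2Cn+O(1)$. As in Lemma~\ref{lem:runs}, for large $n$ the block of $c_\beta\beta^n$ contains none of these and none of the other powers. So $y(n)=c_\beta\beta^n$. Thus $y$ is eventually geometric on this residue class, and so is $\psi(y)$.
\item \textbf{Case 2.} There is no such $\beta$. Only finitely many of the numbers $\alpha_i^{k^j}$ have height at most $2C$. So all restrictions which fall under this case lie in one finite-dimensional space. By Lemma~\ref{lem:rank}, the same is true of their images under $\psi$.
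\end{itemize}
Adding up the $N$ residue classes, we see that the sections of $\psi(f)$ span a finite-dimensional space modulo $K(z)$. By Lemma~\ref{lem:span}, $\psi(f)$ is $k$-Mahler.

Finally, take the trivial homomorphism $\psi$. The series $\sum_{a_n\neq0}z^n$ is $k$-Mahler, and hence $k$-regular by Corollary~\ref{cor:regular}. A finite-dimensional space contains only finitely many sequences with values in $\{0,1\}$, so this series is $k$-automatic.\qed

\section{Further problems}\label{sec:problems}

Our proofs use Theorem~\ref{thm:unit}, which is ineffective, and they need the hypothesis on all large coefficients at once. This suggests the following questions.
\begin{itemize}
\item Given an equation \eqref{eq:mahler} over $\Qb$ and enough initial coefficients, can one decide whether the solution is a B\'ezivin series, and compute the least possible $M$?
\item If $f\in\Z[[z]]$ is Mahler but not P\'olya, how quickly must the number of primes dividing some nonzero $a_n$ with $n\leq X$ grow?
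\item For a general Mahler function and a finitely generated group $\Gamma$, what is the structure of the set $\{n:a_n\in\Gamma\}$?
\item Does Theorem~\ref{thm:main} have an analogue for Mahler functions in several variables?
\end{itemize}

\end{document}
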